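\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Asymptotic Maximum Rate of Single-Symbol and Multigroup Decodable STBCs at Arbitrary Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum rate of a single-symbol decodable (SSD) Space-Time Block Code (STBC) is known when the code is square and its weight matrices are unitary. We remove both restrictions and allow decoding groups of any size $\lambda$, counted in real symbols. The maximum rate is determined up to a factor $1+o(1)$, uniformly in $\lambda$ and the delay, under one condition: each group contains a matrix whose stable rank tends to infinity. Nothing is assumed about the other weight matrices. For $n$ transmit antennas the answer is $1/2$ for $\lambda=1$, $2/3$ for SSD codes, and $\lambda/4$ for $3\le\lambda\le 2n+1$, and a single formula covers all $\lambda$. Explicit full-diversity codes attain these rates for every $n$. Under the same condition, the largest multiplexing gain with one receive antenna tends to $\lambda/(\lambda+1)$. The upper bounds come from one inequality, which says that a real symbol spread over many antennas occupies two real dimensions of the received signal instead of one. It is proved by Gaussian integration by parts.
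\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}

A codeword sent from $n$ antennas over $T$ time slots is a matrix $S\in\C^{T\times n}$. Over a quasi-static fading channel with $m$ receive antennas it is received as $Y=SH+N$, where $H\in\C^{n\times m}$ is known to the receiver and $N$ is white Gaussian noise. We call $T$ the \emph{delay} and write $\jj=\sqrt{-1}$. A linear STBC in $K$ real variables has the form
\[
S=\sum_{k=1}^{K}x_kA_k,
\]
with \emph{weight matrices} $A_k\in\C^{T\times n}$ that are linearly independent over $\mathbb R$. Its \emph{rate} is $R=K/(2T)$ complex symbols per channel use. It has \emph{full diversity} if the difference of any two distinct codewords has rank $n$.

Split the variables into $g$ nonempty, independently encoded groups, and let $V_j$ be the real span of the weight matrices of group $j$. The maximum likelihood (ML) metric separates over the groups exactly when \cite{KhR,RaR}
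\begin{equation}
\label{HR}
A^HB+B^HA=0\qquad (A\in V_j,\ B\in V_k,\ j\ne k).
\end{equation}

\begin{definition}
A code is \emph{$\lambda$-real symbol decodable} if \eqref{HR} holds and $\dim V_j\le\lambda$ for all $j$. The case $\lambda=2$ is that of \emph{SSD codes}.
\end{definition}

Unless stated otherwise, dimensions are over $\mathbb R$, and vectors carry the real inner product $\ip{x}{y}=\operatorname{Re}x^Hy$ with norm $|x|$. Condition \eqref{HR} says that for every $h\in\C^n$ the real subspaces $V_jh=\{Ah:A\in V_j\}$ of $\C^T$ are mutually orthogonal. The \emph{effective dimension} of group $j$ is $d_j=\max_h\dim V_jh$. The maximum is attained for almost every $h$, so
\begin{equation}
\label{trivial}
d_1+\cdots+d_g\le 2T.
\end{equation}
The ratio $R_1=\sum_jd_j/(2T)$ is the \emph{multiplexing gain with one receive antenna}, that is, the coefficient of $\log\mathrm{SNR}$ in the mutual information per channel use for Gaussian inputs.

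For square codes on $2^a$ antennas, complex orthogonal designs (CODs) have maximum rate $(a+1)/2^a$ \cite{TiH}. Karmakar and Rajan \cite{KaR} showed that square SSD codes with unitary weight matrices have maximum rate $a/2^{a-1}$; see also \cite{KSR}. Square unitary-weight codes with groups of three and four real symbols are treated in \cite{BaR}. These proofs rest on the representation theory of Clifford algebras, and the resulting rates tend to zero as $n$ grows.

Rectangular codes do much better. CODs of rate at least $1/2$ exist for every $n$ \cite{TJC,Lia}, and Wang and Xia \cite{WaX} proved the upper bound $3/4$ for $n>2$. The Generalized Coordinate Interleaved Orthogonal Designs (GCIODs) of Khan and Rajan \cite{KhR} give SSD codes of rate at least $2/3$. With larger groups one can reach rate one \cite{DYT} and beyond \cite{NaR}, but in those constructions $\lambda$ grows with $n$.

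Upper bounds for rectangular SSD codes, for non-unitary weights and for multi-symbol decodable codes are listed as open problems in \cite[Sec.~VI]{KSR}. They are cases of the \emph{rate--ML decoding complexity tradeoff} posed by Rajan and Rajan \cite{RaR}: given $\lambda$, $T$ and $n$, what is the largest rate of a full-diversity code? We study this tradeoff with the delay left free. The answer is expressed through
\begin{align}
f(d)&=d+2(n-1)\left\lfloor\tfrac{d-1}{2}\right\rfloor,\nonumber\\
R^*(\lambda,n)&=\max_{d\ge1}\frac{\min\{\lambda,f(d)\}}{d+1}.\label{Rstar}
\end{align}
Since $f(1)=1$, $f(2)=2$ and $f(3)=2n+1$,
\[
R^*(\lambda,n)=
\begin{cases}
1/2,&\lambda=1,\\
2/3,&\lambda=2,\\
\lambda/4,&3\le\lambda\le 2n+1.
\end{cases}
\]
The contributions of this paper are the following.
\begin{itemize}
\item For all $\lambda$ and $n$ we construct a full-diversity code of rate $R^*(\lambda,n)$ (Theorem~\ref{construction}). In particular, groups of two complex symbols give rate one for any number $n\ge 2$ of antennas.
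\item We sharpen \eqref{trivial}: every real symbol of large stable rank adds almost one to its left side (Theorem~\ref{main}).
\item We deduce that $R\le(1+o(1))R^*(\lambda,n)$ for every code whose \emph{spread}, defined in Section~\ref{sec2}, tends to infinity (Theorem~\ref{tradeoff}). The bound is uniform in $\lambda$ and $T$. Thus GCIODs are asymptotically rate-optimal among all such SSD codes.
\item For the same codes and fixed $\lambda$, the largest value of $R_1$ tends to $\lambda/(\lambda+1)$ (Theorem~\ref{miso}).
\end{itemize}
The upper bounds are asymptotic, and we do not prove them for full-diversity codes of bounded spread. Section~\ref{sec6} explains the obstacle.

Section~\ref{sec2} defines the spread and shows that it is large for the standard classes of codes. Section~\ref{sec3} gives the constructions, Section~\ref{sec4} proves the main inequality, and Section~\ref{sec5} derives the rate bounds. The Appendix proves an anti-concentration lemma. Throughout, $c$ denotes an absolute constant whose value may change from line to line.

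\section{The Spread of a Code}
\label{sec2}

Replacing every $V_j$ by $V_jP$, for one invertible $n\times n$ matrix $P$, preserves \eqref{HR}, the rate, the effective dimensions and the diversity. We therefore use a parameter that is invariant under this normalization. The \emph{stable rank} of a nonzero matrix $A$ is
\[
\sr(A)=\|A\|_F^2/\|A\|^2\le\operatorname{rank}A,
\]
where $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|$ the operator norm.

\begin{definition}
The \emph{spread} of the code $S$ is
\[
r(S)=\sup_{P\ \mathrm{invertible}}\ \min_{1\le j\le g}\ \max_{0\ne A\in V_j}\sr(AP).
\]
\end{definition}

Clearly $1\le r(S)\le n$. Under Rayleigh fading, the variance of $|Ah|^2$ divided by its squared mean lies between $\sr(A)^{-2}$ and $\sr(A)^{-1}$. Large spread thus means that each group has at least one direction in which the fading averages out. It is a quantitative form of the fact that each group of a full-diversity code contains a matrix of rank $n$.

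\begin{theorem}
\label{spread}
Suppose that $A_j\in V_j$ has rank $n$ for each $j$, and put $Q_j=A_j^HA_j$.
\begin{enumerate}
\item If every $Q_j$ has condition number at most $\chi$, then $r(S)\ge n/\chi$.
\item If $Q_1,\ldots,Q_g$ span a real space of dimension $\kappa$, then $r(S)\ge n/\kappa^2$, whatever their condition numbers.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For the first claim take $P=I_n$. For the second we use an argument of Knill, Laflamme and Viola \cite{KLV}. Relabel so that $Q_1,\ldots,Q_\kappa$ is a basis of the span. Choose successively $M=\lceil n/\kappa\rceil$ vectors $e_a\in\C^n$ with $e_a^HQ_1e_a=1$ and $e_a^HQ_le_b=0$ for $a\ne b$ and all $l\le\kappa$. This is possible because each new vector is subject to fewer than $n$ complex linear conditions.

Tverberg's theorem \cite{Tve} states that $(k-1)\kappa+1$ or more points of $\mathbb R^{\kappa-1}$ can be split into $k$ parts whose convex hulls have a common point. Apply it to the points $(e_a^HQ_le_a)_{2\le l\le\kappa}$ with $k=\lceil M/\kappa\rceil$. For each part form the vector $\sum_a\sqrt{\alpha_a}\,e_a$, where the $\alpha_a$ are the convex weights that give the common point. Let $P_0$ have these $k$ vectors as columns, followed by $n-k$ zero columns. Every $P_0^HQ_jP_0$ is then a positive multiple of $\operatorname{diag}(I_k,0)$, so $\sr(A_jP_0)=k\ge n/\kappa^2$. Finally, $P_0$ is a limit of invertible matrices.
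\end{IEEEproof}

\begin{remark}
The spread equals $n$ as soon as each group contains one matrix with orthonormal columns. This covers CODs, GCIODs built from them, all unitary-weight codes, and the transformed non-unitary codes of \cite{KaR}. It also equals $n$ for a full-diversity code in which all groups see the channel in the same way, meaning that the set $\{A^HA:A\in V_j\}$ does not depend on $j$.
\end{remark}

\section{Construction of Codes of Rate $R^*(\lambda,n)$}
\label{sec3}

For every $n$ there is a real orthogonal design of rate one \cite{TJC}. That is, there are an even integer $g$ and real $g\times n$ matrices $O_1,\ldots,O_g$ with
\[
O_j^HO_k+O_k^HO_j=2\delta_{jk}I_n .
\]
We use this design only to supply diversity and send the other symbols in separate slots. Stacking blocks in this way goes back to \cite{KhR}; see also \cite{NaR}.

Two kinds of extra slot are needed. A \emph{private slot} is an arbitrary row of $\C^n$ that belongs to one group, and it carries $2n$ real variables. In a \emph{shared slot}, two groups send one real variable each, as the real and imaginary parts of the signal on the first antenna. Both kinds respect \eqref{HR}.

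\begin{theorem}
\label{construction}
Let $n,\lambda\ge1$.
\begin{enumerate}
\item There is a full-diversity $\lambda$-real symbol decodable code with spread $n$ and rate $R^*(\lambda,n)$.
\item For $1\le s\le\lambda$ there is a full-diversity $\lambda$-real symbol decodable code with $R=R_1=\lambda/(\lambda+s)$ in which each group contains $s$ matrices of stable rank $n$ that are orthonormal for $\operatorname{Re}\operatorname{tr}(A^HB)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) Let $d$ attain the maximum in \eqref{Rstar}. Send $\sum_jx_jO_j$ in the first $g$ slots, with $x_j$ in group $j$. Give each group $\lfloor(d-1)/2\rfloor$ private slots. If $d$ is even, also pair the groups and give each pair a shared slot. The delay is $T=g(d+1)/2$, and each group has $f(d)$ real variables. Keep $\min\{\lambda,f(d)\}$ of them, including $x_j$. The rate is $R^*(\lambda,n)$, and the weight matrix of $x_j$ has orthonormal columns.

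For each group choose a signal set whose points have distinct $x_j$-coordinates. One choice is a finite subset of the integer lattice, rotated by a matrix whose first row has rationally independent entries. Every nonzero codeword difference then satisfies
\[
\Delta S^H\Delta S\succeq\Big(\sum_j\Delta x_j^2\Big)I_n\succ0,
\]
which is full diversity.

2) Stack $s$ copies of the real design in independent variables, and give each pair of groups $\lambda-s$ shared slots. Then $T=g(\lambda+s)/2$ and $\dim V_j=d_j=\lambda$. Choose the signal sets as before.
\end{IEEEproof}

\begin{example}
For $n\ge2$ and $\lambda=4$, the $2g\times n$ code
\[
S=\begin{bmatrix}
\multicolumn{5}{c}{x_1O_1+\cdots+x_gO_g}\\
y_1+\jj z_1&t_1&0&\cdots&0\\
\vdots&\vdots&\vdots&&\vdots\\
y_g+\jj z_g&t_g&0&\cdots&0
\end{bmatrix}
\]
has rate one, and its decoding groups are $\{x_j,y_j,z_j,t_j\}$. Here $d_j=3$, so $R_1=3/4$. With two receive antennas the four variables of a group are resolved. The delay is exponential in $n$.
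\end{example}

\section{An Upper Bound on the Effective Dimensions}
\label{sec4}

In this section we improve \eqref{trivial} under the following hypothesis, in which $r\ge1$.

\smallskip\noindent
\textbf{(H)} The code is $\lambda$-real symbol decodable, and each $V_j$ contains $s_j\ge0$ matrices of stable rank at least $r$ that are orthonormal for $\operatorname{Re}\operatorname{tr}(A^HB)$.
\smallskip

The idea is as follows. Let $A$ be one of these matrices and let $h$ be random. The projection of $\jj Ah$ onto the signal space $\bigoplus_jV_jh$ has at most the energy of $Ah$. The space $V_jh$ stays orthogonal to $Ah$ as $h$ moves. Differentiating this fact shows that $\jj Ah$ overlaps $V_jh$ about twice as much as $Ah'$ does, for an independent copy $h'$ of $h$. So the signal space captures at most about half of the energy of $Ah'$, and this forces many unused dimensions.

We regard matrices as real-linear maps from $\mathbb R^{2n}$ to $\mathbb R^{2T}$; the adjoint of $A$ is still $A^H$. We write $\Tr$ for the real trace, $\|\cdot\|_2$ for the real Hilbert--Schmidt norm of a map or tensor, and $y\otimes y$ for the map $z\mapsto\ip{y}{z}y$. The vector $h$ is standard Gaussian in $\mathbb R^{2n}$. All derivatives are real, and $\partial_v$ is the derivative in direction $v$.

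Denote the matrices in (H) by $A_i$, $i\in I$, and let $I_j\subset I$ index those in $V_j$. Rescale them so that $\|A_i\|_2=1$. Then $\|A_i\|^2\le1/(2r)$. Put
\[
J_i=\jj A_i,\qquad w_i(h)=1/\max\{1,|A_ih|^2\}.
\]
Averaging \eqref{HR} over $h$ shows that matrices of different groups are orthogonal in the Hilbert--Schmidt inner product. Hence the whole family $(J_i)_{i\in I}$ is orthonormal. Moreover, $\ip{A_ih}{A_{i'}h}$ has mean $\delta_{ii'}$, and
\begin{equation}
\label{variance}
\operatorname{Var}\ip{A_ih}{A_{i'}h}\le2\|A_i^HA_{i'}\|_2^2\le1/r .
\end{equation}

\begin{lemma}
\label{bessel}
For all $v,h\in\C^n$ and $y\in\C^T$,
\begin{align}
\sum_{i\in I}\ip{J_iv}{y}^2&\le\frac{\lambda}{r}|v|^2|y|^2,\label{B1}\\
\sum_{i\in I}w_i(h)\ip{J_ih}{y}^2&\le\lambda|y|^2,\label{B2}\\
\sum_{i\in I}|J_i^Hy|^2&\le3\lambda|y|^2.\label{B3}
\end{align}
\end{lemma}

\begin{IEEEproof}
The vectors $J_iv$ from different groups are orthogonal, and each group contributes at most $\lambda$ of them. Since $|J_iv|^2\le|v|^2/r$ and $w_i|J_ih|^2\le1$, Bessel's inequality gives \eqref{B1} and \eqref{B2}. For any fixed $u$, the Cauchy--Schwarz inequality gives
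\[
|u|^4\le\E\big[w_i\ip{h}{u}^2\big]\;\E\big[(1+|A_ih|^2)\ip{h}{u}^2\big].
\]
The last factor equals $2|u|^2+2|A_iu|^2\le3|u|^2$. Take $u=J_i^Hy$ and average \eqref{B2} to obtain \eqref{B3}.
\end{IEEEproof}

An arbitrary group may be very badly conditioned, so the spaces $V_jh$ may turn rapidly as $h$ varies. We control this by a vector-valued form of Kane's strong anti-concentration inequality \cite{Kan}, proved in the Appendix.

\begin{lemma}
\label{anti}
If $q$ is a vector-valued polynomial in $h$ of degree at most $D$, then for all $t>0$,
\[
\Pr\big(\|\nabla q(h)\|_2>t|q(h)|\big)\le cD^2/t .
\]
\end{lemma}

Fix $0<\eta\le1$. For a nonzero vector-valued polynomial $p$ of degree $D$, define
\[
a_k(h)=\|\nabla^kp(h)\|_2,\qquad W_p=\sum_{k=0}^{D}\eta^{2k}a_k^2 .
\]
Thus $a_0=|p|$, and $W_p$ is a polynomial bounded below by a positive constant. From $|\nabla a_k^2|\le2a_ka_{k+1}$ we get
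\begin{equation}
\label{Wbounds}
a_0a_1\le\frac{W_p}{2\eta},\quad a_0a_2\le\frac{W_p}{2\eta^2},\quad|\nabla W_p|\le\frac{2W_p}{\eta}.
\end{equation}
Also,
\[
1-\frac{|p|^2}{W_p}\le\sum_{k=1}^D\min\Big\{1,\frac{\eta^2a_k^2}{a_{k-1}^2}\Big\}
\]
almost everywhere. By Lemma~\ref{anti} with $q=\nabla^{k-1}p$, each summand has mean at most $\int_0^1cD^2\eta\,x^{-1/2}dx$. Therefore
\begin{equation}
\label{Wclose}
\E\big[1-|p|^2/W_p\big]\le cD^3\eta .
\end{equation}

The next lemma provides the factor of two.

\begin{lemma}
\label{stein}
Let $B:\mathbb R^{2n}\to V_j$ be a polynomial map such that $p(h)=B(h)h$ is not identically zero. Then
\begin{multline*}
2\sum_{i\notin I_j}\E\,\frac{w_i|J_i^Hp|^2}{W_p}\\
\le\sum_{i\notin I_j}\E\,\frac{w_i\ip{J_ih}{p}^2}{W_p}+\frac{12\lambda^{3/2}}{\eta^2\sqrt r}.
\end{multline*}
\end{lemma}

\begin{IEEEproof}
All sums over $i$ are over $I\setminus I_j$. Write $W=W_p$ and
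\[
u_i=J_i^Hp,\quad\sigma_i=\ip{h}{u_i},\quad t_i=\operatorname{div}u_i,\quad\phi_i=w_i/W .
\]
Gaussian integration by parts gives
\[
\E[(\sigma_i-t_i)F]=\E\ip{u_i}{\nabla F}
\]
for every locally Lipschitz $F$ which, together with its gradient, grows at most polynomially. Take $F=\phi_i(\sigma_i+t_i)$ and drop the term $-\E[\phi_it_i^2]$. This gives
\begin{multline}
\label{ibp}
\E[\phi_i\sigma_i^2]\ge\E\big[\phi_i\ip{u_i}{\nabla\sigma_i}+\phi_i\ip{u_i}{\nabla t_i}\\
+(\sigma_i+t_i)\ip{u_i}{\nabla\phi_i}\big].
\end{multline}
We estimate the three terms pointwise in $h$, after summing over $i$.

\emph{First term.} We have $\partial_v\sigma_i=\ip{v}{u_i}+\ip{J_ih}{\partial_vp}$. By \eqref{HR}, $\ip{A_ih}{p(h)}=0$ for all $h$. Differentiating this in the direction $\jj v$ gives
\[
\ip{v}{u_i}+\ip{J_ih}{\jj\,\partial_{\jj v}p}=0 .
\]
Adding the two equations,
\[
\partial_v\sigma_i=2\ip{v}{u_i}+\ip{J_ih}{Mv},\qquad Mv=\partial_vp+\jj\,\partial_{\jj v}p .
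\]
Now $\partial_vp=B(h)v+(\partial_vB)h$, and the complex-linear part $B(h)v$ cancels in $Mv$. So the range of $M$ lies in $V_jh+\jj V_jh$, and $M$ has real rank at most $2\lambda$. Since $\|M\|_2\le2a_1$, its singular values sum to at most $2\sqrt{2\lambda}\,a_1$. For unit vectors $v$ and $y$, \eqref{B1} and \eqref{B2} give
\[
\Big|\sum_iw_i\ip{J_ih}{y}\ip{v}{u_i}\Big|\le\frac{\lambda a_0}{\sqrt r}.
\]
Expand $M$ in its singular vectors and use \eqref{Wbounds}. The result is
\begin{equation}
\label{T1}
\Big|\sum_i\phi_i\big(\ip{u_i}{\nabla\sigma_i}-2|u_i|^2\big)\Big|\le\frac{\sqrt2\,\lambda^{3/2}}{\eta\sqrt r}.
\end{equation}

\emph{Second term.} The sum $\sum_iw_i\ip{u_i}{\nabla t_i}$ is the Hilbert--Schmidt inner product of the trilinear forms
\begin{align*}
\Gamma(v,v',y)&=\sum_iw_i\ip{J_iv}{p}\ip{J_iv'}{y},\\
\Theta(v,v',y)&=\ip{\partial_v\partial_{v'}p}{y}.
\end{align*}
We have
\[
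\partial_v\partial_{v'}p=(\partial_vB)v'+(\partial_{v'}B)v+(\partial_v\partial_{v'}B)h .
\]
The space $Z=\{v:\partial_vB(h)=0\}$ has codimension at most $\lambda$, and $\Theta$ vanishes on $Z\times Z\times(V_jh)^\perp$. In orthonormal bases adapted to these subspaces, $\Theta$ is therefore supported on at most $3\lambda$ slices, where a slice is obtained by fixing one argument to be a basis vector.

Each slice of $\Gamma$ has squared norm at most $3\lambda^2a_0^2/r$. Indeed, if $v$ is fixed, the orthonormality of the $J_i$ and \eqref{B1} bound it by $\lambda a_0^2/r$. If $v'$ is fixed, let $e_\beta$ run through an orthonormal basis. The dual form of \eqref{B1} gives
\[
\sum_\beta\Big|\sum_iw_i\ip{e_\beta}{u_i}J_iv'\Big|^2\le\frac\lambda r\sum_i|u_i|^2\le\frac{3\lambda^2a_0^2}{r},
\]
by \eqref{B3}. If $y$ is fixed, the same estimate holds with $J_i^Hy$ in place of $J_iv'$. Since $\|\Theta\|_2=a_2$, we obtain
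\begin{equation}
\label{T2}
\Big|\sum_i\phi_i\ip{u_i}{\nabla t_i}\Big|\le\frac{3\lambda^{3/2}a_0a_2}{W\sqrt r}\le\frac{3\lambda^{3/2}}{2\eta^2\sqrt r}.
\end{equation}

\emph{Third term.} Write $\nabla\phi_i=\phi_i(z_i-z)$, where $z_i=\nabla\log w_i$ and $z=\nabla\log W$. Then $|z_i|\le2\|A_i\|\le2/\sqrt r$ almost everywhere, and $|z|\le2/\eta$. Apply \eqref{B3} to the terms with $z_i$ and \eqref{B1} to the terms with $z$:
\[
\Big(\sum_i\ip{u_i}{z_i-z}^2\Big)^{1/2}\le\frac{6\sqrt\lambda\,a_0}{\eta\sqrt r}.
\]
The number $t_i$ is the Hilbert--Schmidt inner product of $J_i$ and $\nabla p$, so $\sum_it_i^2\le a_1^2$. Together with \eqref{B2}, this gives
\[
\Big(\sum_iw_i(\sigma_i+t_i)^2\Big)^{1/2}\le\sqrt\lambda\,a_0+a_1 .
\]
By the Cauchy--Schwarz inequality and \eqref{Wbounds},
\begin{equation}
\label{T3}
\Big|\sum_i(\sigma_i+t_i)\ip{u_i}{\nabla\phi_i}\Big|\le\frac{9\lambda}{\eta^2\sqrt r}.
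\end{equation}
Substituting \eqref{T1}--\eqref{T3} in \eqref{ibp} proves the lemma.
\end{IEEEproof}

Let $\Pi_j(h)$ be the real orthogonal projection onto $V_jh$, and define
\[
\bar\Pi=\E\sum_j\Pi_j,\qquad\Psi=\sum_{i\in I}A_iA_i^H=\sum_{i\in I}J_iJ_i^H .
\]
Then $0\preceq\bar\Pi\preceq I_{2T}$, $\Tr\bar\Pi=\sum_jd_j$ and $\Tr\Psi=|I|$. By \eqref{B3}, $\|\Psi\|\le3\lambda$.

\begin{lemma}
\label{half}
$\Tr(\bar\Pi\Psi)\le|I|/2+cg\lambda^5r^{-1/6}$.
\end{lemma}

\begin{IEEEproof}
Fix $j$, and choose $B_1,\ldots,B_{d_j}\in V_j$ such that the vectors $B_kh$ are independent for almost every $h$. Apply the Gram--Schmidt process to them and clear denominators. This gives polynomials
\[
p_k(h)=B^{(k)}(h)h,\qquad B^{(k)}(h)\in V_j,
\]
of degree $2k-1$, which form an orthogonal basis of $V_jh$ for almost every $h$. Explicitly, $B^{(k)}$ is the formal $k\times k$ determinant whose last row is $(B_1,\ldots,B_k)$ and whose other entries are $\ip{B_ah}{B_bh}$. Set
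\[
\widetilde\Pi_j=\sum_{k=1}^{d_j}\frac{p_k\otimes p_k}{W_{p_k}} .
\]
Then $0\preceq\widetilde\Pi_j\preceq\Pi_j$ almost everywhere, and \eqref{Wclose} gives $\E\Tr(\Pi_j-\widetilde\Pi_j)\le c\lambda^4\eta$. With $b_{ij}=\Tr(\widetilde\Pi_jJ_iJ_i^H)$, it follows that
\[
\Tr(\bar\Pi\Psi)\le\sum_{i,j}\E\,b_{ij}+cg\lambda^5\eta .
\]
Since $b_{ij}\le\lambda/r$, the terms with $i\in I_j$ contribute at most $g\lambda^2/r$. Next, $\sum_jb_{ij}\le1$, and \eqref{variance} gives $\E(1-w_i)\le r^{-1/2}$. So replacing each $b_{ij}$ by $w_ib_{ij}$ loses at most $g\lambda r^{-1/2}$. Finally, apply Lemma~\ref{stein} to each of the at most $g\lambda$ polynomials $p_k$:
\begin{multline*}
\sum_j\sum_{i\notin I_j}\E[w_ib_{ij}]\\
\le\frac12\sum_{i\in I}\E\Big[w_i\sum_j\ip{J_ih}{\widetilde\Pi_jJ_ih}\Big]+\frac{6g\lambda^{5/2}}{\eta^2\sqrt r}.
\end{multline*}
The expression in square brackets is at most $w_i|J_ih|^2\le1$. Take $\eta=r^{-1/6}$.
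\end{IEEEproof}

We can now prove the main inequality.

\begin{theorem}
\label{main}
Every code satisfying (H) obeys
\[
2T\ \ge\ \sum_{j=1}^g(d_j+s_j)-cg\lambda^5r^{-1/6}.
\]
\end{theorem}

\begin{IEEEproof}
Let $G_j(h)$ be the real Gram matrix of the vectors $A_ih$, $i\in I_j$. Put $\theta_j=1/\max\{1,\|G_j\|\}$ and
\[
\Psi'=\E\sum_j\theta_j\sum_{i\in I_j}(A_ih)\otimes(A_ih).
\]
The $j$th term inside the expectation is at most $\Pi_j$, so $0\preceq\Psi'\preceq\bar\Pi$. Also $\Psi'\preceq\Psi$, because $\theta_j\le1$. By \eqref{variance},
\begin{align*}
|I|-\Tr\Psi'&=\sum_j\E\big[(1-\theta_j)\Tr G_j\big]\\
&\le\lambda\sum_j\E\|G_j-I_{s_j}\|_2\le g\lambda^2r^{-1/2}.
\end{align*}
Take an orthonormal eigenbasis of $\Psi'$ in $\mathbb R^{2T}$. Let $\psi$ be an eigenvalue and $\pi$ the corresponding diagonal entry of $\bar\Pi$, so that $0\le\psi\le\pi\le1$. Then
\[
1-\pi-3\psi+4\pi\psi\ge0,
\]
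because the left side is affine in $\pi$, equals $(1-2\psi)^2$ at $\pi=\psi$, and equals $\psi$ at $\pi=1$. Summing over the basis,
\[
2T\ge\Tr\bar\Pi+3\Tr\Psi'-4\Tr(\bar\Pi\Psi').
\]
Since $\Tr(\bar\Pi\Psi')\le\Tr(\bar\Pi\Psi)$, Lemma~\ref{half} shows that the right side is at least $\sum_jd_j+3|I|-2|I|-cg\lambda^5r^{-1/6}$.
\end{IEEEproof}

\section{Maximum Rate and Multiplexing Gain}
\label{sec5}

\subsection{The rate--ML decoding complexity tradeoff}

To pass from effective dimensions to rates, we must know how large a group of effective dimension $d$ can be. The first step of the next proof is standard in the theory of locally linearly dependent operators; see \cite{dSP}.

\begin{lemma}
\label{LLD}
Let $V\subset\C^{T\times n}$ be a real subspace of effective dimension $d\ge1$. Then
\[
\dim V\le d+2(n-1)\lfloor d/2\rfloor\le f(d+1).
\]
If $V$ contains a matrix of rank greater than $d(d+1)/2$, then $\dim V\le f(d)$.
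\end{lemma}

\begin{IEEEproof}
Let $\Omega=\{h:\dim Vh=d\}$ and $V^h=\{B\in V:Bh=0\}$. Take $h\in\Omega$, $B\in V^h$ and $B_1,\ldots,B_d\in V$ with the $B_kh$ independent. For any $v$ and real $t\ne0$, the $d+1$ vectors $B_k(h+tv)$ and $Bv=t^{-1}B(h+tv)$ are dependent. Letting $t\to0$ gives $Bv\in Vh$. The range of $B$ is a complex subspace, so it lies in the largest complex subspace of $Vh$. That subspace has complex dimension at most $\lfloor d/2\rfloor$. Hence every $B\in V^h$ has rank at most $d/2$, and $\dim V^h\le2(n-1)\lfloor d/2\rfloor$. This proves the first claim.

Let $V'$ be the span of all $V^h$ with $h\in\Omega$. Choose $h\in\Omega$ at which $\dim V'h$ is also maximal. If $V'h\ne Vh$, apply the preceding argument to $V'\supset V^h$. It gives $\dim V^h\le2(n-1)\lfloor(d-1)/2\rfloor$, so $\dim V\le f(d)$. If $V'h=Vh$, we may take $B_1,\ldots,B_d$ from the spanning set of $V'$, so that each has rank at most $d/2$. Every $A\in V$ is a combination of these and one element of $V^h$. Hence $\operatorname{rank}A\le d(d+1)/2$.
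\end{IEEEproof}

\begin{theorem}
\label{tradeoff}
Every $\lambda$-real symbol decodable code $S$ for $n$ antennas, with any weight matrices and any delay, satisfies
\[
R\le\big(1+c\,r(S)^{-1/36}\big)\,R^*(\lambda,n).
\]
If $\lambda\le2n+1$, the exponent $1/36$ can be replaced by $1/6$.
\end{theorem}

\begin{IEEEproof}
Write $R^*=R^*(\lambda,n)$. By Lemma~\ref{LLD},
\[
\dim V_j\le\min\{\lambda,f(d_j+1)\}\le(d_j+2)R^*\le3d_jR^* .
\]
So \eqref{trivial} gives $R\le3R^*$, and we may assume that $r=r(S)/2$ exceeds a large absolute constant. After normalizing by a suitable $P$, each $V_j$ contains a matrix $A_j$ with $\sr(A_j)\ge r$. Let $d^*$ be the least $d$ with $f(d)\ge\lambda$.

\emph{Case (i): $d^*\le\max\{3,r^{1/36}\}$.} Put $e_j=\min\{d_j,d^*\}$. Choose $h$ with $\dim V_jh=d_j$ and $A_jh\ne0$, and extend $A_jh$ to $e_j$ independent vectors of $V_jh$. This gives a subspace of $V_j$ that contains $A_j$ and whose dimension and effective dimension both equal $e_j$. Apply Theorem~\ref{main} to these subspaces, with $d^*$ in place of $\lambda$ and all $s_j=1$:
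\begin{equation}
\label{restricted}
2T\ge\big(1-c(d^*)^5r^{-1/6}\big)\sum_j(e_j+1).
\end{equation}
We also have $\dim V_j\le\min\{\lambda,f(e_j)\}$. If $e_j=d^*$, this holds because $f(d^*)\ge\lambda$. Otherwise it follows from Lemma~\ref{LLD}, since $\operatorname{rank}A_j\ge r>d^*(d^*+1)/2$. Therefore $K\le R^*\sum_j(e_j+1)$. Combine this with \eqref{restricted} and $(d^*)^5r^{-1/6}\le cr^{-1/36}$. If $\lambda\le2n+1$, then $d^*\le3$ and the error is at most $cr^{-1/6}$.

\emph{Case (ii): $d^*>\max\{3,r^{1/36}\}$.} Here $\lambda>f(d^*-1)\ge n(d^*-3)$, so $R^*\ge n(d^*-3)/d^*$. Every code has $R\le n$. Hence $R\le(1+12/d^*)R^*$.
\end{IEEEproof}

Theorems \ref{construction} and \ref{tradeoff} together give the tradeoff.

\begin{corollary}
\label{limit}
Let $r_n\le n$ tend to infinity. The largest rate of a full-diversity $\lambda$-real symbol decodable code for $n$ antennas with spread at least $r_n$, taken as a supremum over all delays, is $(1+o(1))R^*(\lambda,n)$, uniformly in $\lambda$. For fixed $\lambda$ it tends to
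\[
\frac{\lambda}{\min\{\lambda+1,4\}} .
\]
In particular, for large $n$ the least group size that allows rate one in this class is four real symbols.
\end{corollary}

For SSD codes there is also a statement with no hypothesis on the weights. It shows that a rate above $2/3$ forces many symbols to put a fixed share of their energy into a single beam.

\begin{corollary}
Suppose that an SSD code in $g$ complex symbols has rate at least $2/3+\epsilon$, where $\epsilon>0$. Then for at least $\epsilon g$ of the groups, every nonzero matrix in the group has stable rank at most $c\epsilon^{-6}$.
\end{corollary}

\begin{IEEEproof}
Lemma~\ref{LLD} gives $d_j=2$ for all $j$. So $R=g/T\le1$, whence $\epsilon\le1/3$ and $2T\le(3-3\epsilon)g$. Let $b$ be the number of groups that contain no matrix of stable rank at least $r$. Theorem~\ref{main}, with $s_j=0$ for these groups and $s_j=1$ for the others, gives $2T\ge3g-b-cgr^{-1/6}$. Choose $r\ge1$ of order $\epsilon^{-6}$ with $cr^{-1/6}\le2\epsilon$.
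\end{IEEEproof}

\subsection{One receive antenna}

When $\lambda\ge4$, the codes of rate $\lambda/4$ carry more symbols than one receive antenna can resolve; this phenomenon is studied in \cite{NSR}. With one receive antenna the relevant quantity is $R_1$.

\begin{theorem}
\label{miso}
If a code satisfies (H) with $s_j=s\ge1$ for all $j$, then
\[
R_1\le\frac{\lambda}{\lambda+s}\big(1+c\lambda^5r^{-1/6}\big).
\]
For every $n$, the value $\lambda/(\lambda+s)$ is attained by a full-diversity code with $r=n$.
\end{theorem}

\begin{IEEEproof}
Since $d_j\le\lambda$, we have $d_j+s\ge(1+s/\lambda)d_j$. Also $g\le2T$, by \eqref{trivial}. Divide the inequality of Theorem~\ref{main} by $2T$. The second claim is part 2) of Theorem~\ref{construction}.
\end{IEEEproof}

With $s=1$, the largest multiplexing gain for fixed $\lambda$ and growing spread tends to $\lambda/(\lambda+1)$. With $s=\lambda$ the limit is $1/2$. So if every direction in every group is to be spread over many antennas, no fixed group size improves asymptotically on the multiplexing gain of orthogonal designs.

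\section{Discussion}
\label{sec6}

The limits $1/2$ and $2/3$ reached by orthogonal designs and GCIODs have a common cause. A group spread over many antennas leaves about one real dimension of the received signal unused, and longer delay or non-unitary weights do not recover it. Asymptotically, the best use of the remaining symbols of the group is to send them with no diversity of their own.

We expect Corollary~\ref{limit} to hold for all full-diversity codes, but we have not proved this. Without any condition on the spread, Lemma~\ref{LLD} and \eqref{trivial} give $R\le\lambda/3$ for full-diversity codes with $\lambda\ge3$ and $n\ge4$, and only $R\le1$ for SSD codes. The following weighted form of the Toeplitz codes of \cite{LZW} shows that some condition is needed if \eqref{HR} is only required to hold approximately.

\begin{example}
Let $L>1$ and $T=k+n-1$. For $1\le l\le k$, let $A_l$ have the entry $L^{la}$ in row $l+a-1$ and column $a$, for $1\le a\le n$, and zeros elsewhere. If $l+a=l'+b$, then $la+l'b=lb+l'a-(l-l')^2$. The Cauchy--Schwarz inequality therefore gives
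\[
|(A_lh)^H(A_{l'}h)|\le L^{-(l-l')^2}|A_lh|\,|A_{l'}h| .
\]
So for every $h$ and all complex $x_l$, the quantity $|\sum_lx_lA_lh|^2$ lies within a factor $1\pm2/(L-1)$ of $\sum_l|x_l|^2|A_lh|^2$. Each $A_l$ has rank $n$, and the rate $k/(k+n-1)$ tends to one as $k$ grows.
\end{example}

Full rank and arbitrarily accurate orthogonality thus imply no rate bound below one. A proof for all full-diversity codes would have to use the exactness of \eqref{HR} in an essential way. Two other questions remain open here: the exact maximum rate for a given $n$, and the least delay at which $R^*(\lambda,n)$ can be approached.

\appendices
\section{Proof of Lemma \ref{anti}}

We follow the rotation argument of \cite{Kan}. Let $\ell$ and $v$ be standard Gaussian vectors, independent of each other and of $h$, and put $\varphi=\ip{\ell}{q}$. Given $h$, the variable $X=\partial_v\varphi(h)$ satisfies
\[
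\E X^2=\|\nabla q\|_2^2,\qquad\E X^4\le9\|\nabla q\|_2^4 .
\]
If $\nabla q(h)\ne0$, the Paley--Zygmund inequality shows that $|X|>\|\nabla q\|_2/2$ with probability at least $1/16$. Also, $|\varphi(h)|>3|q(h)|$ with probability less than $0.003$. Hence
\[
\Pr\big(\|\nabla q\|_2>t|q|\big)\le17\Pr\big(|\partial_v\varphi(h)|>\tau|\varphi(h)|\big),
\]
where $\tau=t/6$.

Fix $\ell$ and put $F(\theta)=\varphi(h\cos\theta+v\sin\theta)$. By rotation invariance, $(F(\theta),F'(\theta))$ has the same law as $(\varphi(h),\partial_v\varphi(h))$ for every $\theta$. So it suffices to show that, for any real trigonometric polynomial $F$ of degree at most $D$, the inequality $|F'|>\tau|F|$ holds on at most a fraction $4D^2/\tau$ of the circle.

We may assume $F\not\equiv0$. Write $F(\theta)=e^{-\jj D\theta}Z(e^{\jj\theta})$, where $Z$ is a polynomial with at most $2D$ zeros $\zeta$, counted with multiplicity. Then
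\[
\frac{F'}{F}=-\jj D+\jj\sum_\zeta\frac{e^{\jj\theta}}{e^{\jj\theta}-\zeta}.
\]
The left side is real, so taking real parts gives $|F'/F|\le\sum_\zeta|e^{\jj\theta}-\zeta|^{-1}$. If this exceeds $\tau$, then $e^{\jj\theta}$ is within $2D/\tau$ of some $\zeta$. A disc of radius $\epsilon$ covers at most a fraction $\epsilon$ of the unit circle, and there are at most $2D$ discs. \hfill\IEEEQED

\end{document}
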